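\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title[A short proof of the Aiello-Jones theorem]
{A short proof of the Aiello-Jones theorem on spectral measures for Thompson's groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hilbert planar algebra with an isometric vertex determines unitary representations of
Thompson's group $F$, or of a Brown-Thompson group $F_n$. Aiello and Jones proved that in these
representations every spectral measure of a group element is absolutely continuous except for
finitely many atoms. We give a short proof by following the orbits of standard intervals.
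Subdividing an ``escaping'' interval creates only vectors with finitely many non-zero moments,
and all but finitely many standard intervals either escape or are fixed.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Let $F_n$, $n\geq 2$, be the Brown-Thompson groups \cite{Brown}, so that $F_2$ is Thompson's
group $F$. In \cite{Jnogo} Jones obtained unitary representations from functors on planar
forests, his main source of functors being planar algebras. For these representations Aiello and
Jones showed that the spectral measure of any $g\in F_n$, in any vector of the cyclic space of
the vacuum, is the sum of an absolutely continuous measure and a finitely supported one
\cite[Theorem 6.1]{AJ}.

Their proof is the only one we know of. It uses the annular strand diagrams of Belk and Matucci
\cite{BM} to extract an ``essential part'' from $g$, and controls the cancellations in the
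products $hg^p\tilde h$. It then computes moments from a Jordan decomposition, recovers the
measure as a distribution, and locates the atoms with the mean ergodic theorem.

None of these steps is needed below. The Hilbert space is built up by subdividing standard
intervals one at a time. If the powers of $g$, or of $g^{-1}$, carry an interval $I$ forever
through distinct standard intervals, then a vector created by subdividing $I$ is orthogonal to
all its distant translates, so its spectral density is a trigonometric polynomial. By a counting
argument this covers all but finitely many of the intervals that $g$ moves. What is left of the
representation is described by one diagram, and has finitely many eigenvalues.

The idea that one diagram, taken up to parallel strings, accounts for the eigenvalues is from
\cite{AJ}. Following an interval until it meets the trees of $g$ is the device behind Brin's
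revealing pairs \cite{Brin}, though we do not need their existence. Deducing absolute continuity
from the orthogonality of translates is the classical wandering vector argument. Our source of
orthogonality is a commuting square, a notion from subfactor theory which K\"ostler and Krishnan
\cite{KK} have related to $F$ in another setting. Fixed vectors were determined by other methods
in \cite{Jwys}, for a generator of $F$ in the trivalent case, and in \cite{BW}, for diffuse
Pythagorean representations. Apart from the construction of the representations, the only outside
result we use is the spectral theorem.

\section{Definitions.}
Let $\mathcal F_n$ be the category whose morphisms from $k$ to $l$ are the planar $n$-ary forests
with $k$ roots and $l$ leaves. Roots are drawn at the bottom and composition is stacking. A tree
is a forest with one root, and $\ell(t)$ denotes the number of leaves of $t$.

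A \emph{standard interval} is an interval $[jn^{-k},(j+1)n^{-k}]\subset[0,1]$ with $j,k\geq 0$
integers. A tree is a recipe for repeatedly cutting intervals into $n$ equal parts, starting from
$[0,1]$, and \emph{we identify it with the set of intervals that get cut}. Thus a tree is a finite,
possibly empty, set of standard intervals that is closed under passing to larger standard
intervals. Its leaves are the maximal standard intervals not belonging to it. Unions and
intersections of two trees are trees, and $s\subset t$ if and only if $t=fs$ for a forest $f$.

An element $g=\frac ba$ of $F_n$ is given by trees $a,b$ with $\ell(a)=\ell(b)$. It is the
increasing homeomorphism of $[0,1]$ which maps the leaves of $a$ affinely onto those of $b$. So
$I\mapsto gI$ is a bijection from the standard intervals not in $a$ onto those not in $b$. For a
tree $t=fa$ containing $a$ we put $gt=fb$. Then $g$ maps the $i$th leaf of $t$ onto the $i$th leaf
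of $gt$, and
\begin{equation}\label{move}
gI\in gt\iff I\in t\qquad\text{for every standard interval } I\notin a.
\end{equation}

Let $\Phi$ be a functor from $\mathcal F_n$ to Hilbert spaces and isometries. Its direct limit
\cite{Jnogo} is a Hilbert space $\cH$ with isometries $\iota_t:\Phi(\ell(t))\to\cH$, one for each
tree, such that $\iota_{ft}\Phi(f)=\iota_t$ and the ranges $\cH_t$ of the $\iota_t$ have dense
union. We write $e_t=\iota_t\iota_t^*$ for the projection onto $\cH_t$. The unitary representation
$\pi$ of $F_n$ on $\cH$ is defined by
\begin{equation}\label{action}
\pi(g)\iota_t=\iota_{gt}\qquad (t\supset a).
\end{equation}

Given a unitary $u$ on $\cH$, the spectral measure of $\psi\in\cH$ is the measure $\mu_\psi$ on
$\mathbb T$ with moments $\int z^k\,d\mu_\psi=\langle u^k\psi,\psi\rangle$, $k\in\mathbb Z$. It is
absolutely continuous exactly when $\psi$ is killed by the spectral projections of all Lebesgue
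null Borel sets. Such vectors therefore form a closed subspace $\cH_{ac}$, which reduces $u$ and
is the same for $u$ and $u^{-1}$.

\section{Planar algebras.}
We isolate two properties of a functor $\Phi$. If $p$ and $q$ are forests with the same roots, let
$pq^*$ be the diagram obtained by standing $p$ on the mirror image of $q$, root to root, and put
$\Phi(pq^*)=\Phi(p)\Phi(q)^*$. A string of this diagram is \emph{vertical} if it meets no vertex
and joins the $i$th bottom point to the $i$th top point for some $i$. A \emph{widening} of the
diagram is obtained by replacing each vertical string with one or more parallel strings.

\begin{enumerate}
\item[(A)] Suppose no root carries a non-trivial tree in both $p$ and $q$, and write the union of
$p$ and $q$ as $q'p=p'q$. Then $\Phi(q')^*\Phi(p')=\Phi(pq^*)$.
\item[(B)] Suppose $p$ and $q$ have the same number of leaves. Then the operators $\Phi(D)$, for $D$
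a widening of $pq^*$, have only finitely many eigenvalues altogether.
\end{enumerate}

Now let $(P_k)$ be a Hilbert planar algebra, that is, a planar $*$-algebra \cite{Jpa} with
$P_0=\mathbb C$ whose natural inner products are positive definite. We take the $P_k$ to be finite
dimensional. Let $R\in P_{n+1}$, drawn with one string below and $n$ above, be such that $R^*$
stacked on $R$ equals a single string. Fix $h\geq0$ and set $\Phi(k)=P_{k+h}$. A forest with $k$
roots acts by labelling its vertices with $R$ and attaching it to the first $k$ boundary points.
The adjoint operator attaches the mirror image, labelled with $R^*$. The cases $h=0$ and $h=1$ are
the functors $\Phi_R$ and $\Pi_R$ of \cite[Section 3]{AJ}.

\begin{lemma}\label{planar}
These functors satisfy {\rm(A)} and {\rm(B)}.
\end{lemma}
\begin{proof}
Both sides of (A) attach the non-trivial trees of $p$ and the mirror images of those of $q$, side
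by side. Only the heights at which they are drawn differ, so the two tangles are isotopic.

For (B), cut $pq^*$ along its vertical strings into pieces $w_0,\dots,w_m$, some possibly empty.
Each $w_j$ has the same number $k_j$ of strings at the top and at the bottom, so it is an element
of $P_{2k_j}$, which is a unital algebra under stacking. The algebra
$P_{2k_0}\otimes\dots\otimes P_{2k_m}$ is finite dimensional, so its element
$w=w_0\otimes\dots\otimes w_m$ satisfies $Q(w)=0$ for some non-zero polynomial $Q$. Let $D$ be a
widening with $k$ strings at the top. Substituting arbitrary elements of $P_{2k_j}$ for the $w_j$
in $D$ defines a unital homomorphism from this algebra to $\operatorname{End}(\Phi(k))$, which
sends $w$ to $\Phi(D)$. Hence every eigenvalue of $\Phi(D)$ is a root of $Q$.
\end{proof}

Property (A) makes the subspaces $\cH_t$ into commuting squares.

\begin{lemma}\label{square}
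Suppose $\Phi$ satisfies {\rm(A)}. Let $s,t$ be trees, let $r=s\cap t$, and write $s=pr$, $t=qr$.
Then
$$\iota_s^*\iota_t=\Phi(pq^*)\qquad\text{and}\qquad e_se_t=e_{s\cap t}.$$
\end{lemma}
\begin{proof}
No leaf of $r$ belongs to both $s$ and $t$, so (A) applies, with $s\cup t=q's=p't$. Thus
$\iota_s^*\iota_t=\Phi(q')^*\Phi(p')=\Phi(p)\Phi(q)^*$, and
$e_se_t=\iota_s\Phi(p)\Phi(q)^*\iota_t^*=\iota_r\iota_r^*$.
\end{proof}

\section{Two examples.}
The first example shows the mechanism of the proof and the second explains its hypotheses.
Neither is used later.

\begin{example}
Let $F$ act unitarily on $L^2[0,1]$ by change of variable. This is a direct limit in which $\cH_t$
consists of the functions that are constant on the leaves of $t$. Adding an interval $I$ to a tree
adds the Haar function $h_I$ to its space. Let $g$ be the generator which maps
$$[0,\tfrac12],\ [\tfrac12,\tfrac34],\ [\tfrac34,1]\qquad\text{onto}\qquad
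[0,\tfrac14],\ [\tfrac14,\tfrac12],\ [\tfrac12,1].$$
If $I\subset[0,\frac12]$ the vectors $\pi(g)^kh_I=h_{g^kI}$, $k\geq0$, are orthonormal, so the
spectral measure of $h_I$ is Lebesgue measure. The same holds for $I\subset[\frac12,1]$, by using
$g^{-1}$. Any singular spectrum is therefore confined to the span of $1$ and $h_{[0,1]}$.
\end{example}

The statement of \cite[Theorem 6.1]{AJ} names only the finite dimensionality of the $\Phi(k)$,
the planar setting being understood. Its proof evaluates $\Phi$ on isotopy classes of strand
diagrams, which requires (A). It also uses that parallel strings do not affect the spectrum of
the essential part, which is a form of (B). For a completely arbitrary functor the conclusion
fails.

\begin{example}
Let $g\neq1$ and let $\nu$ be any probability measure on $\mathbb T$. Let the infinite cyclic
group $\langle g\rangle$ act on $L^2(\nu)$, with $g$ acting as multiplication by $z$, and induce to
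$F_n$. This gives a representation $\sigma$ and a vector $v$ whose spectral measure for $\sigma(g)$
is $\nu$. If there are trees with $k$ leaves, choose one, $t_k$, and let $\Phi(k)$ be the span of
the finitely many vectors $[s]=\sigma(\frac{t_k}s)v$ with $\ell(s)=k$. Otherwise let $\Phi(k)=0$.
Since $\langle[s],[t]\rangle=\langle\sigma(\frac ts)v,v\rangle$ and $\frac{ft}{fs}=\frac ts$, the
formula $\Phi(f)[s]=[fs]$ defines a functor to isometries. The vector
$\Omega=\iota_s[s]\in\cH_\emptyset$ does not depend on $s$, and
$\langle\pi(\frac ts)\Omega,\Omega\rangle=\langle[s],[t]\rangle$. So the spectral measure of
$\Omega$ for $\pi(g)$ is $\nu$.
\end{example}

\section{The escaping intervals of an element of $F_n$.}
From now on $g=\frac ba$ is a given element of $F_n$. Call an interval $I$ \emph{fixed} if $gI=I$.
Since $g$ is increasing, its only periodic points are its fixed points. So if $I$ is not fixed,
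the intervals $g^kI$, $k\in\mathbb Z$, are all distinct.

\begin{definition}
A standard interval $I$ \emph{escapes} if it is not fixed and either $g^kI\notin a$ for all
$k\geq0$, or $g^{-k}I\notin b$ for all $k\geq0$.
\end{definition}

\begin{proposition}\label{core}
There is a tree $c\supset a$ such that every standard interval not in $c$ is fixed or escapes.
\end{proposition}
\begin{proof}
If $I$ is not fixed and does not escape, there are $j,k\geq0$ with $J=g^jI\in a$ and
$K=g^{-k}I\in b$. There are finitely many such pairs $(J,K)$. As $K$ is not fixed, the equation
$g^{j+k}K=J$ determines $j+k$, which leaves finitely many possibilities for $I=g^kK$. Let $c$ be
any tree containing $a$ and all these intervals $I$.
\end{proof}

We choose such a $c$, and for every tree $t\supset c$ we put
$$t^\circ=c\cup\{I\in t\;|\;I\text{ is fixed}\}.$$
A standard interval not in $c$ lies inside a leaf of $c$, on which $g$ is affine, so it is fixed
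if and only if that leaf is fixed. Hence $t^\circ$ is a tree: it is obtained from $t$ by removing
whatever grows on the non-fixed leaves of $c$. All the intervals removed escape. Let $\cS$ be the
set of trees $t\supset c$ with $t=t^\circ$.

\section{The singular part of the spectral measure.}
\begin{theorem}\label{main}
Let $\Phi$ be a functor from $\mathcal F_n$ to finite dimensional Hilbert spaces and isometries
which satisfies {\rm(A)} and {\rm(B)}, for instance one of the planar algebra functors of Lemma
\ref{planar}. For every $g\in F_n$ there is a finite set $\Lambda\subset\mathbb T$ such that, for
all $\psi\in\cH$, the spectral measure of $\psi$ for $\pi(g)$ is $\mu_1+\mu_2$, where $\mu_1$ is
absolutely continuous with respect to Lebesgue measure and $\mu_2$ is supported in $\Lambda$.
\end{theorem}

Write $u=\pi(g)$ and let $E$ be the projection onto $\cH_{ac}^\perp$, which commutes with $u$. The
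proof rests on two lemmas. The first says that $E$ ignores escaping intervals.

\begin{lemma}\label{prune}
For every tree $t\supset c$ we have $Ee_t=Ee_{t^\circ}$.
\end{lemma}
\begin{proof}
We can pass from $t^\circ$ to $t$ through trees by adding escaping intervals one at a time,
longest first. So let $s$ and $s'=s\cup\{I\}$ be trees, where $I\notin s$ escapes, and let
$\xi\in\cH_{s'}\ominus\cH_s$. It is enough to show that $\xi\in\cH_{ac}$.

Say that a vector \emph{avoids} a standard interval $J$ if it lies in $\cH_r$ for some tree $r$
with $J\notin r$. We make two observations.
\begin{enumerate}
\item[(i)] \emph{$\xi$ is orthogonal to every vector that avoids $I$.} Indeed, if $I\notin r$ then
$r\cap s'\subset s$, so $e_r\xi=e_re_{s'}\xi=e_{r\cap s'}\xi=0$ by Lemma \ref{square}.
\item[(ii)] \emph{If $\eta$ avoids $J$ and $J\notin a$, then $u\eta$ avoids $gJ$.} Indeed, let
$\eta\in\cH_r$ with $J\notin r$. Replacing $r$ by $r\cup a$ we may assume $r\supset a$. Then
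$u\eta\in\cH_{gr}$ by \eqref{action}, and $gJ\notin gr$ by \eqref{move}.
\end{enumerate}
Replacing $g$ by $g^{-1}$ exchanges $a$ and $b$ and preserves $\cH_{ac}$, so we may assume that
$g^{-k}I\notin b$ for all $k\geq0$. By induction the intervals $g^{-k}I$, $k\geq1$, are then
standard and not in $a$. They are distinct and $s'$ is finite, so $\xi$ avoids $g^{-k}I$ for all
large $k$. Applying (ii) $k$ times, $u^k\xi$ avoids $I$, and (i) gives
$$\langle u^k\xi,\xi\rangle=0\qquad\text{for all large }k.$$
The negative moments are the conjugates of the positive ones, so $\mu_\xi$ has only finitely many
non-zero moments. It is therefore a trigonometric polynomial times Lebesgue measure.
\end{proof}

The second lemma deals with the trees that remain. For $t\in\cS$ let
$C_t=\iota_t^*u\iota_t=\iota_t^*\iota_{gt}$, an operator on the finite dimensional space
$\Phi(\ell(t))$.

\begin{lemma}\label{compress}
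For $t\in\cS$ we have $uE\iota_t=E\iota_tC_t$. The operators $C_t$, $t\in\cS$, have only finitely
many eigenvalues altogether.
\end{lemma}
\begin{proof}
Put $r=t\cup gt$. By \eqref{move}, a fixed standard interval not in $c$ belongs to $gt$ if and only
if it belongs to $t$. So $r^\circ=t$, and Lemma \ref{prune} gives
$$uE\iota_t=E\iota_{gt}=Ee_r\iota_{gt}=Ee_t\iota_{gt}=E\iota_tC_t.$$

By Lemma \ref{square}, $C_t=\Phi(D_t)$, where $D_t=pq^*$ is defined by $t=p(t\cap gt)$ and
$gt=q(t\cap gt)$. If the $i$th leaf $L$ of $t$ is fixed, it is also the $i$th leaf of $gt$, and
hence a leaf of $t\cap gt$. It thus gives a vertical string of $D_t$. Adding $L$ to $t$ also adds
it to $gt$ and to $t\cap gt$, so the only effect on $D_t$ is to replace that string with $n$
parallel ones. Every $t\in\cS$ is reached from $c$ by such steps. Therefore every $D_t$ is a
widening of $D_c$, and (B) applies.
\end{proof}

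\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda$ be the finite set of eigenvalues of modulus one of the $C_t$, $t\in\cS$. For
$t\in\cS$, Lemma \ref{compress} shows that the finite dimensional space $E\cH_t$ is invariant under
$u$, and that the restriction of $u$ to it is a quotient of $C_t$. This restriction is unitary,
hence diagonalisable, and its eigenvalues are among those of $C_t$. Thus
$$E\cH_t\subset\bigoplus_{\lambda\in\Lambda}\ker(u-\lambda).$$
By Lemma \ref{prune} the inclusion holds for every tree $t\supset c$, since
$E\cH_t=E\cH_{t^\circ}$. The right-hand side is closed, so it contains $E\cH$. For any
$\psi\in\cH$ the required decomposition is now $\mu_\psi=\mu_{(1-E)\psi}+\mu_{E\psi}$.
\end{proof}

Property (B) served only to make $\Lambda$ finite, so (A) and finite dimensionality already
exclude singular continuous spectrum. We also note that if $g$ is not the identity on any interval
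then $\cS=\{c\}$, and the eigenvectors of $\pi(g)$ span a space of dimension at most
$\dim\Phi(\ell(c))$.

\end{document}
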